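\documentclass[journal]{IEEEtran}
\usepackage{amsmath, amssymb, amsthm, mathtools}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathcal C}
\newcommand{\Lat}{\mathcal L}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\triangle}
\newcommand{\ML}{M^{\mathrm L}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\myqed}{\hfill$\blacktriangle$}
\newcommand{\defeq}{\coloneqq}

\begin{document}

\title{Bounds on Multiset Codes---\\A Short Proof by Reinsertion of Symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Multiset codes protect information in channels and storage systems that do not preserve the order of symbols.
Kova\v{c}evi\'c and Tan showed that the multiset codes obtained from Sidon sets have optimal redundancy scaling for any fixed number of deletions, both over a fixed alphabet and over an alphabet growing linearly with the block-length.
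We give a short proof of their bounds, with the same constants.
For growing alphabets, the analysis of typical multisets is replaced by one weighted count, in which each deleted symbol is compensated by an arbitrary inserted symbol.
This argument applies at every rate of growth of the alphabet.
For fixed alphabets, allowing negative multiplicities removes the boundary effects and gives a finite-length bound that is never weaker than the original one.
\end{abstract}

\section{Introduction}

\IEEEPARstart{W}{hen} packets are reordered by a network, or DNA molecules are mixed in a pool, the receiver learns only how many copies of each symbol are present.
Kova\v{c}evi\'c and Tan \cite{kt} developed a theory of error correction for this situation.
Their main theorem estimates the size of optimal codes and shows that a construction from Sidon sets attains it up to an explicit constant factor.
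The purpose of this paper is to prove that theorem more simply.

\subsection{The channel model}

A multiset of cardinality $n$ over $[q]\defeq\{0,\ldots,q-1\}$, $q\geq2$, is identified with its vector of multiplicities, a point of
\begin{equation}
  \D_n \defeq \Big\{ {\bf x}\in\Z^q : x_i\geq0,\ \sum_{i} x_i=n \Big\}.
\end{equation}
Thus $|\D_n|=\binom{n+q-1}{q-1}$ for $n\geq0$, and $\D_n$ is empty for $n<0$.
Deleting or inserting the symbol $i$ subtracts or adds the unit vector ${\bf e}_i$.
A code $\C\subseteq\D_n$ \emph{corrects $h$ deletions} if no multiset arises from two different codewords by at most $h$ deletions.
It is \emph{linear} if it is the intersection of $\D_n$ with a translate of a subgroup of $A_{q-1}\defeq\{{\bf x}\in\Z^q:\sum_i x_i=0\}$.

We assume throughout that $n>h\geq1$.
The largest size of a code in $\D_n$ correcting $h$ deletions is denoted by $M_q(n,h)$, and the largest size of a linear one by $\ML_q(n,h)$.%
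\footnote{Codes with only one word are excluded in \cite{kt}. This affects neither maximum, as $\{n{\bf e}_0,n{\bf e}_1\}$ is a linear code correcting $h$ deletions.}
We write $f\lesssim g$ for $\limsup_{n\to\infty} f/g\leq1$, and $f\sim g$ for $f/g\to1$.

\subsection{The bounds and earlier work}

Let $\phi(h,q)$ be the least order of an Abelian group containing a Sidon set of order $h$ and size $q$, and let
$\beta(h,q)\defeq|\D_{\lceil h/2\rceil}-\D_{\lfloor h/2\rfloor}|$, where sums and differences of sets are taken elementwise.
The main theorem of \cite{kt} has two parts, in both of which $h$ is fixed and $n\to\infty$.
For fixed $q$ \cite[Thm 15]{kt},
\begin{gather}
\label{eq:fixed}
  \frac{n^{q-1}}{(q-1)!\,\phi(h,q)} \lesssim M_q(n,h) \lesssim \frac{n^{q-1}}{(q-1)!\,\beta(h,q)},\\
\label{eq:linear}
  \ML_q(n,h)\sim\frac{n^{q-1}}{(q-1)!\,\phi(h,q)} .
\end{gather}
For $q=\lfloor\tilde q n\rfloor$, with $\tilde q>0$ fixed \cite[Thm 18]{kt},
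\begin{equation}
\label{eq:growing}
  \frac{|\D_n|}{\tilde q^h n^h}\lesssim M_q(n,h)\lesssim c(h,\tilde q)\,\frac{|\D_n|}{\tilde q^h n^h},
\end{equation}
where
\begin{equation}
  c(h,t)\defeq\min_{0\leq a\leq h} a!\,(h-a)!\,(1+t)^a .
\end{equation}

The most demanding of these statements is the upper bound in \eqref{eq:growing}.
Its proof in \cite{kt}, which follows Levenshtein \cite{lev}, packs the outputs of a mixture of deletions and insertions.
The number of outputs of a codeword depends on how many distinct symbols it contains, so the typical value of that number has to be found.
To this end the multisets are enumerated according to it, the growth exponent of each class is computed by Stirling's formula and maximized, and a concentration estimate is invoked to discard the classes too far below the maximizer.
The same scheme is used for sequence deletions in \cite{ck14} and for duplications in \cite{ktdup}.

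Another way to handle error sets of unequal sizes is to put weights on the outputs, as in the fractional covering method of Kulkarni and Kiyavash \cite{kk}; see also \cite{fvy,ck16}.
The work then lies in summing the weights.
For multisets, such weights have been applied to a single deletion in \cite{kez1}, while ball sizes and the resulting packing and Gilbert--Varshamov bounds are studied in \cite{kez2,gdkk}.
We know of no proof of \eqref{eq:growing} other than the original one.

\subsection{Contributions and paper organization}

Section \ref{sec:general} records the one property of multiset codes on which all the bounds rest.
Section \ref{sec:sidon} gives the lower bounds; the arguments there are known and are included to make the proof complete.

In Section \ref{sec:fixed} we prove \eqref{eq:fixed} and \eqref{eq:linear}, and recover the finite-length version \cite[Thm 14]{kt}.
The upper bound is the classical code--anticode argument \cite{delsarte,aak}, as it is in \cite{kt}.
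We let the anticodes extend outside the simplex, so that all codewords are treated alike.

The main simplification is in Section \ref{sec:growing}.
After deleting $b$ symbols from a codeword, we insert $b$ arbitrary symbols and mark them.
If the codeword has $s$ distinct symbols, there are about $s^b/b!$ ways to delete, while an output can be marked in about $s^b$ ways.
The dependence on $s$ cancels, and its typical value is never needed.
The enumeration, the exponent calculation, the maximization and the concentration estimate all drop out, and so does the assumption that $q$ is proportional to $n$.

Section \ref{sec:conclusion} mentions two questions that remain.

\section{Basic properties of multiset codes}
\label{sec:general}

The following lemma expresses the familiar equivalence of deletions and insertions (cf.\ \cite[Thms 1 and 2]{kt}).
The sums in its second assertion may have negative coordinates.

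\begin{lemma}
\label{lem:basic}
A code $\C\subseteq\D_n$ corrects $h$ deletions if and only if no two distinct codewords have their difference in $\D_h-\D_h$.
In that case, for any $a,b\geq0$ with $a+b=h$, the map $({\bf x},{\bf t})\mapsto{\bf x}+{\bf t}$ is injective on $\C\times(\D_a-\D_b)$.
\end{lemma}
\begin{IEEEproof}
The largest common submultiset of ${\bf x},{\bf x}'\in\D_n$ is reached by deleting the positive part of ${\bf x}-{\bf x}'$ from $\bf x$ and the negative part from ${\bf x}'$.
These two parts have the same cardinality $k$, so the words are confusable exactly when $k\leq h$.
If $k\leq h$, adding $(h-k){\bf e}_0$ to both parts gives ${\bf x}-{\bf x}'={\bf u}-{\bf v}$ with ${\bf u},{\bf v}\in\D_h$.
Conversely, the positive part of such a difference is contained in $\bf u$, so $k\leq h$.

Now let ${\bf x}+{\bf u}-{\bf v}={\bf x}'+{\bf u}'-{\bf v}'$, where ${\bf x},{\bf x}'\in\C$, ${\bf u},{\bf u}'\in\D_a$, and ${\bf v},{\bf v}'\in\D_b$.
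Then ${\bf x}-{\bf x}'=({\bf u}'+{\bf v})-({\bf u}+{\bf v}')$ lies in $\D_h-\D_h$.
Hence ${\bf x}={\bf x}'$ and ${\bf u}-{\bf v}={\bf u}'-{\bf v}'$.
\end{IEEEproof}

\begin{remark}
Our $\beta(h,q)$ is the same number as in \cite{kt}.
Dropping coordinate $0$ maps $\D_a-\D_b$ bijectively onto the vectors in $\Z^{q-1}$ whose positive and negative parts have sums at most $a$ and $b$, respectively.
Sorting these by their number $j$ of positive coordinates gives
\begin{equation}
\label{eq:size}
  |\D_a-\D_b|=\sum_{j=0}^{q-1}\binom{q-1}{j}\binom{a}{j}\binom{b+q-1-j}{b},
\end{equation}
which is the expression used there.
It is needed below only to evaluate special cases.
\myqed
\end{remark}

\section{Multiset codes: Proof of the bounds}

\subsection{Lower bounds from Sidon sets}
\label{sec:sidon}

\begin{definition}
For elements $g_0,\ldots,g_{q-1}$ of an Abelian group $G$, put $\sigma({\bf x})\defeq\sum_i x_ig_i$.
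These elements form a \emph{Sidon set of order $h$}, or a \emph{$B_h$ set}, if $\sigma$ is injective on $\D_h$.
\myqed
\end{definition}

The construction below is that of \cite{kt,lev}.
To estimate $\phi(h,q)$ we use Varshamov's power sums \cite{varshamov} in place of the Bose--Chowla theorem \cite{bc}.

\begin{theorem}
\label{thm:lower}
For all $q\geq2$ and $n>h\geq1$,
\begin{equation}
\label{eq:lower}
  M_q(n,h)\geq\ML_q(n,h)\geq\frac{|\D_n|}{\phi(h,q)} .
\end{equation}
Moreover, $\phi(h,q)\leq p^h$ for every prime $p\geq\max\{q,h+1\}$.
\end{theorem}
\begin{IEEEproof}
Take a $B_h$ set in a group of order $\phi(h,q)$.
The nonempty fibers of $\sigma$ on $\D_n$ are linear codes.
If two words in one fiber differ by ${\bf u}-{\bf v}$ with ${\bf u},{\bf v}\in\D_h$, then $\sigma({\bf u})=\sigma({\bf v})$, and so ${\bf u}={\bf v}$.
Each fiber therefore corrects $h$ deletions, and the largest gives \eqref{eq:lower}.

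For the second claim take $g_i=(i,i^2,\ldots,i^h)\in\mathbb F_p^h$.
Then $\sigma({\bf u})$ lists the first $h$ power sums of the multiset ${\bf u}\in\D_h$.
Since $p>h$, Newton's identities recover from them the polynomial $\prod_i(X-i)^{u_i}$, and hence $\bf u$.
\end{IEEEproof}

\subsection{Upper bounds: Fixed alphabet}
\label{sec:fixed}

\begin{theorem}
\label{thm:finite}
For all $q\geq2$, $n>h\geq1$, and $a,b\geq0$ with $a+b=h$,
\begin{equation}
\label{eq:finite}
  M_q(n,h)\leq\frac{|\D_{n+a}-\D_b|}{|\D_a-\D_b|} .
\end{equation}
\end{theorem}
\begin{IEEEproof}
The injection of Lemma \ref{lem:basic} takes its values in $\D_{n+a}-\D_b$.
\end{IEEEproof}

\begin{remark}
\label{rem:finite}
Let $a=\lfloor h/2\rfloor$, $b=\lceil h/2\rceil$, and $S=\D_a-\D_b$, so that $|S|=\beta(h,q)$.
The set $\D_{n+a}-\D_b$ is the union of the translates ${\bf x}+S$, ${\bf x}\in\D_n$.
For the $|\D_{n-qb}|$ words $\bf x$ with all $x_i\geq b$, these translates lie in $\D_{n+a-b}$, which has at most $|\D_n|$ points.
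Every other word adds at most $|S|$ points.
Thus \eqref{eq:finite} implies
\begin{equation}
\label{eq:ktfinite}
  M_q(n,h)\leq\frac{|\D_n|}{\beta(h,q)}+|\D_n|-|\D_{n-q\lceil h/2\rceil}| .
\end{equation}
Together with \eqref{eq:lower}, this is \cite[Thm 14]{kt}, where the last difference is written as a telescoping sum.
\myqed
\end{remark}

\begin{theorem}
\label{thm:fixed}
For fixed $q\geq2$ and $h\geq1$, the relations \eqref{eq:fixed} and \eqref{eq:linear} hold as $n\to\infty$.
\end{theorem}
\begin{IEEEproof}
For every fixed $k$ we have $|\D_{n+k}|\sim n^{q-1}/(q-1)!$, so the lower bounds follow from \eqref{eq:lower}.
Adding $(b,\ldots,b)$ maps $\D_{n+a}-\D_b$ into $\D_{n+a+(q-1)b}$.
Hence \eqref{eq:finite}, with $b=\lfloor h/2\rfloor$, gives the upper bound in \eqref{eq:fixed}.

It remains to bound the size of a linear code $\C$ correcting $h$ deletions.
Its subgroup $\Lat\subseteq A_{q-1}$ may depend on $n$, so the estimate must be uniform in $\Lat$.
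Put $\phi=\phi(h,q)$ and $G=A_{q-1}/\Lat$, and let $g_i$ be the class of ${\bf e}_i-{\bf e}_0$.
The $g_i$ generate $G$, and $\C$ is a fiber of $\sigma$ on $\D_n$.

If every codeword has a coordinate smaller than $h$, then $|\C|\leq|\D_n|-|\D_{n-qh}|=o(n^{q-1})$.
Otherwise take ${\bf x}\in\C$ with all $x_i\geq h$.
If ${\bf u},{\bf v}\in\D_h$ and $\sigma({\bf u})=\sigma({\bf v})$, then ${\bf x}+{\bf u}-{\bf v}\in\C$, so ${\bf u}={\bf v}$ by Lemma \ref{lem:basic}.
Thus the $g_i$ form a $B_h$ set, and $\phi\leq|G|\leq\infty$.
The finite sets $\sigma(\D_k)$ are nested, as $g_0=0$.
They grow strictly until they fill $G$, because $\sigma(\D_{k+1})=\sigma(\D_k)$ makes this set invariant under translation by every $g_i$.
So there are $\phi$ vectors ${\bf t}\in\D_\phi$ with distinct values of $\sigma$.
The corresponding translates $\C+{\bf t}$ are disjoint, and $|\C|\leq|\D_{n+\phi}|/\phi$.
\end{IEEEproof}

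\vspace{2mm}
We also verify the cases, listed in \cite[Cor.\ 16]{kt}, in which the two sides of \eqref{eq:fixed} agree.

\begin{corollary}
As $n\to\infty$,
\begin{equation}
  M_q(n,h)\sim\ML_q(n,h)\sim\frac{n^{q-1}}{(q-1)!\,\beta}
\end{equation}
in each of the following cases:
\begin{itemize}
\item $q=2$, with $\beta=h+1$;
\item $h=1$, with $\beta=q$;
\item $h=2$ and $q-1$ a prime power, with $\beta=q^2-q+1$;
\item $q=3$, with $\beta=3r^2+3r+1$ for $h=2r$, and $\beta=3r^2$ for $h=2r-1$.
\end{itemize}
\end{corollary}
\begin{IEEEproof}
In each case $\beta=\beta(h,q)$ by \eqref{eq:size}, so it suffices to find a $B_h$ set of size $q$ in a group of order $\beta$.
In the first two cases take $\{0,1\}\subseteq\Z/(h+1)\Z$ and all of $\Z/q\Z$.
The third is Singer's theorem \cite{singer}: for a prime power $m$, the cyclic group of order $m^2+m+1$ contains a $B_2$ set of size $m+1$.

For $q=3$, let $\omega=e^{\pi\mathrm i/3}$ and $\gamma=k+l\omega$, where $k=\lceil\frac{h+1}2\rceil$ and $l=\lfloor\frac{h+1}2\rfloor$.
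The group $\Z[\omega]/(\gamma)$ has order $|\gamma|^2=k^2+kl+l^2=\beta$.
Let $P$ be the hexagon whose vertices are the six units $\omega^j$.
The sums of two distinct $h$-multisets over $\{0,1,\omega\}$ differ by a nonzero point of $hP$.
The unit multiples of $\gamma$ lie on the boundary of $(h+1)P$, and its other nonzero multiples have modulus at least $\sqrt3\,|\gamma|\geq\frac32(h+1)$.
None of them is in $hP$, so $\{0,1,\omega\}$ is a $B_h$ set modulo $\gamma$.
\end{IEEEproof}

\subsection{Upper bounds: Growing alphabet}
\label{sec:growing}

Let $\supp{\bf x}\defeq\{i:x_i>0\}$ and $s({\bf x})\defeq|\supp{\bf x}|$.

\begin{lemma}[Reinsertion]
\label{lem:reinsertion}
Let $\C\subseteq\D_n$ correct $h$ deletions, where $h\leq q$, and let $a,b\geq0$ satisfy $a+b=h$.
Then
\begin{equation}
\label{eq:reinsertion}
  \binom{q-b}{a}\,q^b\sum_{{\bf x}\in\C}\frac{\binom{s({\bf x})}{b}}{(s({\bf x})+h)^b}\leq|\D_{n+a}| .
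\end{equation}
\end{lemma}
\begin{IEEEproof}
A \emph{marked word} is a vector ${\bf y}\in\D_{n+a}$ together with a sequence $(i_1,\ldots,i_b)\in(\supp{\bf y})^b$.
Give it the weight $s({\bf y})^{-b}$.
The total weight of all marked words is then $|\D_{n+a}|$.

Choose a codeword $\bf x$, a set $D\subseteq\supp{\bf x}$ of size $b$, a set $I\subseteq[q]\setminus D$ of size $a$, and any $(i_1,\ldots,i_b)\in[q]^b$.
The vector
\begin{equation*}
  {\bf y}={\bf x}+\Big(\sum_{i\in I}{\bf e}_i-\sum_{i\in D}{\bf e}_i\Big)+{\bf e}_{i_1}+\cdots+{\bf e}_{i_b},
\end{equation*}
with marks $(i_1,\ldots,i_b)$, is a marked word of weight at least $(s({\bf x})+h)^{-b}$.
Different choices give different marked words.
Indeed, after the marked symbols are subtracted from $\bf y$, Lemma \ref{lem:basic} recovers $\bf x$ and the vector in parentheses, whose signs determine $I$ and $D$.
Summing the weights over all choices gives \eqref{eq:reinsertion}.
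\end{IEEEproof}

\vspace{2mm}
The summand in \eqref{eq:reinsertion} is close to $1/b!$ as soon as $s({\bf x})$ exceeds a large constant.
Only polynomially many words fail this condition, so the asymptotic bound follows directly.

\begin{theorem}
\label{thm:growing}
Fix $h\geq1$, and let $q=q(n)\to\infty$ at any rate as $n\to\infty$.
Then
\begin{equation}
\label{eq:general}
  \frac{|\D_n|}{q^h}\lesssim M_q(n,h)\lesssim c\Big(h,\frac qn\Big)\frac{|\D_n|}{q^h} .
\end{equation}
In particular, \eqref{eq:growing} holds for $q=\lfloor\tilde qn\rfloor$.
\end{theorem}
\begin{IEEEproof}
By the prime number theorem, the least prime $p\geq q$ satisfies $p\sim q$.
Theorem \ref{thm:lower} therefore gives the lower bound.

Fix $a,b\geq0$ with $a+b=h$, and $\epsilon>0$.
Choose a constant $L$ such that $(s+h)^b\leq(1+\epsilon)\,b!\binom sb$ for all $s>L$.
A word with $s({\bf x})\leq L$ is a sum of $L$ vectors $k{\bf e}_i$ with $0\leq k\leq n$ and $i\in[q]$, so there are at most $(n+q)^{2L}$ such words.
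Applying \eqref{eq:reinsertion} to the other codewords, we obtain
\begin{equation}
\label{eq:twoterms}
  M_q(n,h)\leq(1+\epsilon)\frac{b!\,|\D_{n+a}|}{\binom{q-b}{a}q^b}+(n+q)^{2L} .
\end{equation}
The last term is $o(|\D_n|/q^h)$, because $|\D_n|\geq\binom{n+q-1}{2L+h+1}$ once $n$ and $q-1$ both exceed $2L+h$.
In the first term, $\binom{q-b}{a}q^b\sim q^h/a!$ and
\begin{equation*}
  \frac{|\D_{n+a}|}{|\D_n|}=\prod_{j=1}^a\frac{n+q-1+j}{n+j}\sim\Big(1+\frac qn\Big)^a .
\end{equation*}
As $\epsilon$ is arbitrary, $M_q(n,h)\lesssim a!\,b!\,(1+q/n)^a\,|\D_n|/q^h$.
Taking the least of these $h+1$ bounds proves \eqref{eq:general}.
The last assertion follows from the continuity of $c(h,\cdot)$.
\end{IEEEproof}

\vspace{2mm}
Since $c(h,\cdot)\leq h!$, the redundancy $\log_2(|\D_n|/|\C|)$ of the codes in Theorem \ref{thm:lower} is within $\log_2h!+o(1)$ bits of the optimum, however the alphabet grows.
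For $h=1$ the bounds meet, and $M_q(n,1)\sim|\D_n|/q$; this contains \cite[Cor.\ 19]{kt}.

\begin{remark}
The statement of \cite[Thm 18]{kt} also evaluates $|\D_n|$ for $q=\lfloor\tilde qn\rfloor=\tilde qn+r(n)$.
The evaluation was not used above, but we include it for completeness.
Let $F(t)=(1+t)\log_2(1+t)-t\log_2t$, which equals $(1+t)H(\frac1{1+t})$ with $H$ the binary entropy function.
By Stirling's formula,
\begin{equation*}
  |\D_n|=\frac{q}{n+q}\binom{n+q}{n}\sim\frac{2^{nF(q/n)}}{\sqrt{2\pi n(1+n/q)}} .
\end{equation*}
Since $nF(q/n)=nF(\tilde q)+r(n)\log_2(1+\tilde q^{-1})+O(1/n)$, this gives
\begin{equation*}
  |\D_n|\sim\frac{2^{nF(\tilde q)}}{\sqrt{2\pi n}}\,\big(1+\tilde q^{-1}\big)^{r(n)-\frac12},
\end{equation*}
as stated there.
\myqed
\end{remark}

\section{Concluding remarks and open questions}
\label{sec:conclusion}

The upper bounds on $M_q(n,h)$ in both regimes come from the injection in Lemma \ref{lem:basic}.
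Over a fixed alphabet it is enough to count its range.
Over a growing alphabet one first reinserts symbols and then counts with weights.
Lemma \ref{lem:reinsertion} belongs to the family of weighted packing bounds of \cite{kk,fvy,ck16}, and sharing a unit weight equally among the ways of removing elements is the double count familiar from Sperner's theorem \cite{sperner}.
What reinsertion adds is a choice of weights whose total is known in advance and whose dependence on the codeword cancels that of the number of deletions.

Two questions are left open by this argument:
\begin{itemize}
\item
Can the factor $c(h,q/n)$ between the two sides of \eqref{eq:general} be reduced for $h\geq2$?
\item
Can reinsertion also replace the typicality estimates in the bounds for sequence deletions \cite{ck14} and duplications \cite{ktdup}?
\end{itemize}

\end{document}
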